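\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}

\title[A short proof of Marshall's conjecture]{A short proof of Marshall's
conjecture on analytic functions on the disk, with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be analytic on the unit disk $\D$ with $f(0)=0$, and assume that the
part of its image over $\{|w|<M\}$ has area less than $\pi M^2$, multiplicity
included. Then $|f(z)|<M$ for $|z|\leq r_0=0.09077\ldots$, and no larger
radius works. The existence of such a radius was conjectured by Marshall and
proved by Poggi-Corradini. We give a one-page proof, based on Jensen's formula
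and Harnack's inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $f$ analytic on the unit disk $\D$ and $M>0$, put
\[
A(M)=\int_{\{z\in\D:\,|f(z)|<M\}}|f'(z)|^2\,dA(z).
\]
This is the area, with multiplicity, that $f$ spreads over the disk
$D(0,M)=\{|w|<M\}$. Also put
\[
F(z)=z\exp\left(2\,\frac{1+z}{1-z}\right).
\]
On $[0,1)$ the function $F$ increases from $0$ to $\infty$. Let
$r_0=0.09077\ldots$ be the point of this interval where $F=1$.

\begin{theorem}\label{thm:main}
Let $f$ be analytic on $\D$ with $f(0)=0$, and suppose that $A(M)<\pi M^2$ for
some $M>0$. Then there is $\rho\in(0,M)$ such that
\begin{equation}\label{eq:main}
|f(z)|\leq \rho\,F(|z|)\qquad\text{for all } z\in\D.
\end{equation}
In particular, $f(r_0\overline{\D})\subset D(0,M)$.
\end{theorem}

Marshall \cite[p.~135]{marshall} conjectured that the last assertion holds for
some universal radius. Poggi-Corradini \cite{pc} proved this. He lifts curves
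that surround an omitted value and estimates the modulus of the family of
lifts, in several cases, one of which needs a quasiconformal change of
variable. Poggi-Corradini and Rajala \cite{pcr} found a second modulus
argument, also by cases, which covers quasiregular maps in all dimensions.
Solynin \cite{solynin} obtained the radius $0.03949\ldots$ by solving an
extremal problem in a larger class, that of functions omitting two values of a
certain two-sheeted Riemann surface. His constant is sharp for that class, but
not for Marshall's problem.

The proof in Section \ref{sec:proof} has no cases, and it uses no omitted
values, path lifting, modulus or auxiliary Riemann surface. It compares two
estimates for the mean of $\log^+|f/\rho|$ on the circle $|z|=t$. By Jensen's
formula and the area hypothesis, this mean grows more slowly than $\log t$.
If the mean were large, however, then Harnack's inequality and the zero of $f$
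at the origin would make it grow at least as fast as $\log t$ near $t=1$.

The tools are classical. The averaged Jensen formula is H.~Cartan's identity,
and the bound for $\log|f|$ by the Poisson integral of $\log^+|f|$ goes back to
Nevanlinna; see \cite[Chapter 1]{hayman-mero} for both. Averaging the valence
over circles is a standard device for multivalent functions
\cite{hayman-multi}. Our contribution is the comparison just described. In
Section \ref{sec:sharp} we check that it gives the best possible radius, whose
value we have not found in the literature.

In contrapositive form, Theorem \ref{thm:main} gives a sharp version of
\cite[Corollary 1.3]{pc}, together with an analog of Koebe's one-quarter
theorem.

\begin{corollary}\label{cor:cover}
Let $f$ be analytic on $\D$ with $f(0)=0$, and let $M>0$. If
\[
M\leq\max_{|z|=r_0}|f(z)|\qquad\text{or}\qquad M\leq e^{-2}|f'(0)|,
\]
then $A(M)\geq\pi M^2$.
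\end{corollary}

\begin{proof}
If $A(M)<\pi M^2$, then \eqref{eq:main} shows that both
$\max_{|z|=r_0}|f(z)|$ and $e^{-2}|f'(0)|$ are at most $\rho$, and $\rho<M$.
\end{proof}

\begin{remark}
The area hypothesis serves only to find one circle $|w|=\rho$ that $f$ covers
less than once on average. The proof gives \eqref{eq:main} for every such
$\rho$, whatever the valence of $f$ may be elsewhere.
\end{remark}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that $f\not\equiv0$. Let $n_f(w)$ be the number of zeros of
$f-w$ in $\D$, with multiplicity, and let $\sigma$ be arc length on the unit
circle, normalized to have mass $1$. By a change of variables,
\[
\int_0^M\left(\int n_f(\rho w)\,d\sigma(w)\right)2\pi\rho\,d\rho
=A(M)<\pi M^2,
\]
so the inner integral is less than $1$ for some $\rho\in(0,M)$. Fix this
$\rho$, take $0<s<1$, and set $g(z)=f(sz)/\rho$. Then $g$ is analytic in a
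neighborhood of $\overline{\D}$, $g(0)=0$, and $\int n_g\,d\sigma<1$. It is
enough to prove that $|g(z)|\leq F(|z|)$ on $\D$, since \eqref{eq:main} then
follows on letting $s\to1$.

For $|w|=1$ and $0<t\leq1$, Jensen's formula for $g-w$ reads
\[
\int\log|g(t\zeta)-w|\,d\sigma(\zeta)
=\sum_{a\in\D:\ g(a)=w}\log^+\frac{t}{|a|}.
\]
The sum has $n_g(w)$ terms, and each increases by at most $\log(1/t)$ when $t$
is replaced by $1$. Now integrate in $w$. Fubini's theorem applies on the left
because the integrand is bounded above. Since
$\int\log|c-w|\,d\sigma(w)=\log^+|c|$ for every complex $c$, the left side
becomes
\[
m(t):=\int\log^+|g(t\zeta)|\,d\sigma(\zeta).
\]
As $\int n_g\,d\sigma<1$, we conclude that
\begin{equation}\label{eq:slow}
m(1)-m(t)<\log\frac1t\qquad(0<t<1).
\end{equation}

Let $h\geq0$ be the harmonic function on $\D$ with the continuous boundary
values $\log^+|g|$, so that $h(0)=m(1)$. The function $\log|g(z)/z|$ is
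subharmonic, because $g(0)=0$, and it is at most $h$ on the unit circle. By the
maximum principle,
\begin{equation}\label{eq:major}
|g(z)|\leq|z|\,e^{h(z)}\qquad(z\in\D).
\end{equation}

Let $0<t<1$. If we had $h\geq\log(1/t)$ on the whole circle $|z|=t$, then
\eqref{eq:major} would give $\log^+|g|\leq h-\log(1/t)$ there. Averaging over
the circle would give $m(t)\leq m(1)-\log(1/t)$, contrary to \eqref{eq:slow}.
Hence $\min_{|z|=t}h<\log(1/t)$, and by Harnack's inequality
\[
h(0)\leq\frac{1+t}{1-t}\,\min_{|z|=t}h<\frac{1+t}{1-t}\,\log\frac1t.
\]
Letting $t\to1$, we get $h(0)\leq2$. By Harnack's inequality again,
\[
h(z)\leq2\,\frac{1+|z|}{1-|z|}\qquad(z\in\D),
\]
so \eqref{eq:major} gives $|g(z)|\leq F(|z|)$. This proves \eqref{eq:main}.
The last assertion of the theorem follows because $F(|z|)\leq1$ for
$|z|\leq r_0$, and $\rho<M$. \qed

\section{Sharpness of the constants}\label{sec:sharp}

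We show that the dilates $f_s(z)=F(sz)$, $0<s<1$, satisfy the hypothesis of
Theorem \ref{thm:main} with $M=1$.

For $|w|<1$, the equation $F(z)=w$ can be written as
\[
z=w\exp\left(-2\,\frac{1+z}{1-z}\right),
\]
and the right side has modulus at most $|w|$ on $\D$. By Rouch\'e's theorem on
the circles $|z|=t$ with $|w|<t<1$, there is exactly one solution in $\D$,
counting multiplicity. Thus, with $\Omega=\{z\in\D:|F(z)|<1\}$,
\[
\int_\Omega|F'|^2\,dA=\pi.
\]

Next, $\log|F(-x)|=\log x+2(1-x)/(1+x)$ tends to $0$ as $x\to1$, and its
derivative $(1-x)^2/(x(1+x)^2)$ is positive on $(0,1)$. So the open set
$\Omega$ contains the interval $(-1,0)$, and $\Omega\setminus s\D$ has
positive area. For the function $f_s$ we therefore have
\[
A(1)=\int_{\Omega\cap s\D}|F'|^2\,dA<\pi.
\]

On the other hand, $f_s(r_0/s)=1$ when $s>r_0$, and $f_s'(0)=se^2$. Letting
$s\to1$, we see that $r_0$ cannot be replaced by any larger radius in Theorem
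\ref{thm:main}, and that neither $r_0$ nor $e^{-2}$ can be increased in
Corollary \ref{cor:cover}.

\begin{thebibliography}{9}

\bibitem{hayman-mero}
W.~K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{hayman-multi}
W.~K. Hayman, \emph{Multivalent functions}, second edition, Cambridge
University Press, Cambridge, 1994.

\bibitem{marshall}
D.~E. Marshall, \emph{A new proof of a sharp inequality concerning the
Dirichlet integral}, Ark. Mat. \textbf{27} (1989), 131--137.

\bibitem{pc}
P.~Poggi-Corradini, \emph{Mapping properties of analytic functions on the
disk}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2893--2898. Statement
numbers refer to arXiv:math/0601080.

\bibitem{pcr}
P.~Poggi-Corradini and K.~Rajala, \emph{An egg-yolk principle and exponential
integrability for quasiregular mappings}, J. Lond. Math. Soc. (2) \textbf{76}
(2007), 531--544; arXiv:math/0607319.

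\bibitem{solynin}
A.~Yu. Solynin, \emph{Mapping properties of analytic functions on the unit
disk}, Proc. Amer. Math. Soc. \textbf{136} (2008), 577--585.

\end{thebibliography}

\end{document}
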